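\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\prim}{\operatorname{prim}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\kx}{k^{\times}}
\newcommand{\Oq}{\mathcal O_{\mathbf q}}
\newcommand{\Sp}{S_w^{\perp}}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newenvironment{result}[1]{\para{#1}\itshape}{\par\medskip}

\title[Quantum $n$-space: a direct proof]
{A direct proof that quantum $n$-space is a quotient of classical $n$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the theorem of Goodearl and Letzter
which presents $\spec\Oq(k^n)$ and $\prim\Oq(k^n)$ as topological quotients of
$\spec\mathcal O(k^n)$ and $k^n$. The proof yields their maps, the equivariance
and the fibers, under their hypotheses, without passing through quantum tori.
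\end{abstract}

\maketitle

\section*{Introduction}

When the coordinate ring of a variety $V$ is quantized, the primitive ideals of
the new algebra take over the role of the points of $V$. It is often possible
to match the two spaces stratum by stratum, but such a matching does not say how
the strata fit together topologically. Goodearl and Letzter \cite{GL} conjectured
that the whole primitive spectrum is a topological quotient of $V$, and they
proved this for affine space under a mild condition on the parameters. The
purpose of this paper is to give a simpler proof of their theorem.

To be specific, let $k$ be an algebraically closed field, and let
$\mathbf q=(q_{ij})$ be an $n\times n$ matrix over $\kx$ with $q_{ii}=1$ and
$q_{ji}=q_{ij}^{-1}$. Write $A=\Oq(k^n)$ for the algebra with generators
$x_1,\dots,x_n$ and relations $x_ix_j=q_{ij}x_jx_i$, and write
$R=k[y_1,\dots,y_n]$. The torus $H=(\kx)^n$ acts on both algebras by rescaling
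the generators. Suppose that $\chr k=2$ or that $-1$ lies outside the group
$\langle q_{ij}\rangle$. The theorem \cite[4.11]{GL}, stated in full in (4.1)
below, gives explicit $H$-equivariant topological quotient maps
\[
\spec R\longrightarrow\spec A\qquad\text{and}\qquad\max R\longrightarrow\prim A,
\]
and identifies the fibers of the second as orbits of certain subgroups of $H$.

The original proof factors these maps through auxiliary spaces of ideals, built
from a compatible family of group actions. It compares those spaces with the
spectra of $2^n$ quantum tori by localization, and then patches. It also draws on
the classification of primitive ideals in \cite{GL98} and on quotients of
algebraic groups. The Poisson interpretations in \cite{OPS,GL09} build on that
work. Closest to our approach is an observation of Goodearl \cite[3.6]{G}: once
$A$ and $R$ are identified as vector spaces, the image of a prime $P$ is the
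largest ideal of $A$ contained in $P$. He deduces this from the theorem and the
classification. We prove it first, directly, and the topological assertions then
take a few lines.

The argument rests on two facts about a grading attached to $P$, taken modulo
the variables which lie in $P$:
\begin{enumerate}
\item[(I)] On homogeneous elements, the multiplications of $A$ and $R$ agree up
to nonzero scalars.
\item[(II)] Whether an ideal of $A$ lies in $P$ can be tested on its homogeneous
elements.
\end{enumerate}
The twisted multiplication and the groups defining the gradings are taken from
\cite{GL}, and (I) is a form of the semilinearity in \cite[3.5]{GL}. The proof of
(II) adapts the shortest-element argument familiar from quantum tori
\cite{MP,GL98}. None of the results of these papers is assumed. We use only
Hilbert's Nullstellensatz, the lemmas of Schur and Dickson, the existence of
prime ideals avoiding a multiplicative set, and the extension of homomorphisms
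into a divisible group. In particular, we need no localization, no theory of
$G$-prime ideals, and no compatibility condition between strata.

Section 1 fixes notation and records (I). In Section 2 we prove (II) and treat
prime ideals, and in Section 3 we treat primitive ideals. The theorem is
assembled in Section 4. Section 5 contains an example and the application to
twists of graded algebras.

\medskip
All spectra carry the Zariski topology. By a \emph{topological quotient map} we
mean a surjection under which a subset of the target is closed if and only if its
preimage is closed.

\section{Two multiplications}

We begin by placing $A$ and $R$ on the same vector space, in the notation of
\cite[Section 4]{GL}. The hypotheses on $k$ and $\mathbf q$ from the introduction
remain in force; thus $\Lambda=\langle q_{ij}\rangle$ has no element of order $2$.

\para{1.1}
Let $\Gamma=\mathbb Z^n$, with standard basis $\epsilon_1,\dots,\epsilon_n$, let
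$\Gamma^+=\mathbb Z_{\ge0}^n$, and put
$\sigma(\alpha,\beta)=\prod_{i,j}q_{ij}^{\alpha_i\beta_j}$. Fix any alternating
bicharacter $c:\Gamma\times\Gamma\to\kx$ such that
\begin{equation}\label{c}
c^2=\sigma,\qquad\text{and}\qquad c(\alpha,\beta)=1
\ \text{ whenever }\ \sigma(\alpha,\beta)=1.
\end{equation}
Such a bicharacter exists. Squaring is injective on $\Lambda$, so $t^2\mapsto t$
is a homomorphism on the subgroup of squares of $\Lambda$. Since $\kx$ is
divisible, it extends to a homomorphism $r:\Lambda\to\kx$. Then
$r(t)^2=r(t^2)=t$, and $c=r\circ\sigma$ will do.

\para{1.2}
Define a second associative multiplication on $R$ by
\[
y^\alpha*y^\beta=c(\alpha,\beta)\,y^{\alpha+\beta}
\qquad(\alpha,\beta\in\Gamma^+).
\]
Since $y_i*y_j=q_{ij}\,y_j*y_i$, there is an algebra map $\Phi:A\to(R,*)$ with
$x_i\mapsto y_i$. It carries the ordered monomials, which span $A$, to a basis,
and so it is an isomorphism. This is the map $\Phi$ of \cite[4.6]{GL}, and we use
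it to identify $A$ with $(R,*)$. Thus ideals of $A$ and ideals of $R$ are both
subspaces of $R$. Note that $y^\alpha*A=A*y^\alpha=y^\alpha R$.

The torus $H=\Hom(\Gamma,\kx)$ acts by $h(y^\alpha)=h(\alpha)y^\alpha$, preserving
both multiplications. With $h_j=c(\epsilon_j,-)\in H$, we have
\begin{equation}\label{shift}
y_j*f=y_j\,h_j(f)\qquad\text{and}\qquad f*y_j=y_j\,h_j^{-1}(f)\qquad(f\in R).
\end{equation}

\para{1.3}
For $w\subseteq\{1,\dots,n\}$, let $\spec_wR$ be the set of primes of $R$ which
contain $y_i$ exactly when $i\in w$. Define $\max_wR$, $\spec_wA$ and $\prim_wA$
in the same way. Let $\Gamma_w$ be the subgroup generated by the $\epsilon_j$
with $j\notin w$, and set
\[
S_w=\{s\in\Gamma_w\mid\sigma(s,\Gamma_w)=1\},\qquad
\Sp=\{h\in H\mid h(S_w)=1\}.
\]
By \eqref{c}, $c$ is trivial on $S_w\times\Gamma_w$ and on $\Gamma_w\times S_w$.
In particular, $h_j\in\Sp$ for $j\notin w$. Let $J_w$ be the span of the
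monomials $y^\alpha$ with $\alpha\notin\Gamma_w$. For either multiplication, it
is the ideal generated by the $y_i$ with $i\in w$.

\para{1.4}
Given $w$, grade $R$ by $\Gamma/S_w$. A polynomial is then \emph{homogeneous}
when its exponents lie in a single coset of $S_w$. For a subspace $U\subseteq R$,
let $U^\circ$ be the span of the homogeneous elements of $U$.

The group $\Sp$ acts on each homogeneous element by scalars. A homogeneous
element either lies in $J_w$ or has all its exponents in $\Gamma_w$. If $f$ and
$g$ are homogeneous of degrees $\alpha+S_w$ and $\beta+S_w$, then
\begin{equation}\label{agree}
f*g\equiv c(\alpha,\beta)\,fg\pmod{J_w}.
\end{equation}
Indeed, when $\alpha,\beta\in\Gamma_w$ the two sides are equal, because $c$ is
constant on $(\alpha+S_w)\times(\beta+S_w)$. Otherwise both sides lie in $J_w$.

\section{Prime ideals}

In this section and the next, $w$ is fixed, and homogeneity refers to (1.4). For
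$P\in\spec_wR$, define
\[
\phi(P)=(P:\Sp)=\bigcap_{h\in\Sp}h(P).
\]
We show that $\phi$ maps $\spec_wR$ onto $\spec_wA$, starting with a precise form
of (II).

\begin{result}{2.1 Lemma}
Let $P\in\spec_wR$, and let $I$ be an ideal of $A$ containing $J_w$. If
$I^\circ\subseteq P$, then $I\subseteq P^\circ$.
\end{result}

\begin{proof}
Otherwise some $f\in I$ has a homogeneous component outside $P$. Choose such an
element $f=f_1+\dots+f_m$ with as few components as possible, where
$f_1\notin P$. Then $m\ge2$, since $I^\circ\subseteq P$. No $f_l$ lies in $J_w$,
since it could be deleted from $f$. Hence $f_l$ has degree $\alpha_l+S_w$ with
$\alpha_l\in\Gamma_w$.

As $\alpha_1-\alpha_m\notin S_w$, there is $j\notin w$ with
$\sigma(\epsilon_j,\alpha_1)\ne\sigma(\epsilon_j,\alpha_m)$. Put
$t_l=c(\epsilon_j,\alpha_l)$, so that $t_1^2\ne t_m^2$. By \eqref{shift}, $I$
contains
\[
y_j*f-t_m^2\,f*y_j=\sum_{l<m}t_l^{-1}(t_l^2-t_m^2)\,y_jf_l .
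\]
This element has fewer than $m$ components, and the first is a nonzero multiple
of $y_jf_1\notin P$. This contradicts the choice of $f$.
\end{proof}

\begin{result}{2.2 Proposition}
Let $P\in\spec_wR$.

{\rm(a)} $\phi(P)=P^\circ$, and this is the largest ideal of $A$ contained in $P$.

{\rm(b)} $\phi(P)\in\spec_wA$.
\end{result}

\begin{proof}
(a) Since $\Sp$ acts on homogeneous elements by scalars,
$P^\circ\subseteq\phi(P)$. Next, $\phi(P)$ is an ideal of $R$ which contains
$J_w$ and is stable under $h_j^{\pm1}$ for $j\notin w$. By \eqref{shift}, it is
an ideal of $A$. Finally, if $I\subseteq P$ is any ideal of $A$, then (2.1)
applied to $I+J_w$ gives $I\subseteq P^\circ$.

(b) By (2.1), any two ideals $I,I'$ of $A$ properly containing $P^\circ$ contain
homogeneous elements $f\in I$ and $g\in I'$ outside $P$. By \eqref{agree},
$f*g\notin P$, so $I*I'\not\subseteq P^\circ$. Thus $P^\circ$ is prime. It
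contains the same variables as $P$.
\end{proof}

\begin{result}{2.3 Proposition}
Every $Q\in\spec_wA$ equals $\phi(P)$ for some $P\in\spec_wR$.
\end{result}

\begin{proof}
Since $J_w\subseteq Q$, it follows from \eqref{agree} that $Q^\circ$ is an ideal
of $R$. Let $C$ be the set of homogeneous elements outside $Q$, and let
$f,g\in C$. By \eqref{agree}, each $f*y^\gamma*g$ is congruent modulo $J_w$ to a
scalar multiple of $y^\gamma fg$. If $fg$ were in $Q$, hence in $Q^\circ$, we
would have $f*A*g\subseteq Q$, which is impossible as $Q$ is prime.

So $C$ is a multiplicative subset of $R$ disjoint from $Q^\circ$, and $R$ has a
prime $P\supseteq Q^\circ$ disjoint from $C$. Now $P$ and $Q$ have the same
homogeneous elements. Therefore $P\in\spec_wR$, and (2.1) gives
$Q\subseteq P^\circ=Q^\circ\subseteq Q$.
\end{proof}

\section{Primitive ideals}

We now show that $\phi(\max_wR)=\prim_wA$. The first lemma is a well-known case
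of the noncommutative Nullstellensatz. For completeness we include a proof, which
is a version of Quillen's generic freeness argument \cite{Q}.

\begin{result}{3.1 Lemma}
Every endomorphism $\theta$ of a simple left $A$-module $N$ is a scalar.
\end{result}

\begin{proof}
Let $k[t]$ act on $N$ with $t$ acting as $\theta$, and fix $0\ne v\in N$. Order
$\Gamma^+$ lexicographically, and set
\[
N_\alpha=\sum_{\beta<\alpha}k[t]\,y^\beta v,\qquad
D_\alpha=\{p\in k[t]\mid p\,y^\alpha v\in N_\alpha\}.
\]
Acting by $y^\gamma$ shows that the ideals $D_\alpha$ satisfy
$D_\alpha\subseteq D_{\alpha+\gamma}$. By Dickson's lemma, the set of $\alpha$
with $D_\alpha\ne0$ has finitely many minimal elements in the componentwise
order. Hence a single nonzero polynomial $d$ lies in every nonzero $D_\alpha$.
Choose $\mu\in k$ with $d(\mu)\ne0$. Then, for all $\alpha$,
$(t-\mu)p\in D_\alpha$ implies $p\in D_\alpha$.

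Suppose $\theta$ is not a scalar. By Schur's lemma, each linear polynomial, and
so each nonzero polynomial, acts bijectively on $N$. Write $v=(t-\mu)v'$. As
$N=Av$, we have $v'\in p\,y^\alpha v+N_\alpha$ for some $p$ and $\alpha$; take
$\alpha$ least. If $\alpha=0$, the nonzero polynomial $1-(t-\mu)p$ kills $v$,
which is impossible. If $\alpha>0$, then $v\in N_\alpha$, so
$(t-\mu)p\in D_\alpha$. Thus $p\in D_\alpha$ and $v'\in N_\alpha$, contradicting
the choice of $\alpha$.
\end{proof}

\para{3.2}
Set $\delta=\sum_{j\notin w}\epsilon_j$ and $u=y^\delta$. The maximal ideals of
$R$ are the ideals $M_\lambda$ of the points $\lambda\in k^n$, and
$M_\lambda\in\max_wR$ exactly when $J_w\subseteq M_\lambda$ and
$u(\lambda)\ne0$.

\begin{result}{Proposition}
Every $Q\in\prim_wA$ equals $\phi(M)$ for some $M\in\max_wR$.
\end{result}

\begin{proof}
By (2.3), $Q=P^\circ$ for some $P\in\spec_wR$. Since $u\notin P$, Hilbert's
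Nullstellensatz provides $M\in\max_wR$ containing $P$, and then
$Q\subseteq M^\circ$. It remains to show that each homogeneous
$f\in M\setminus J_w$ lies in $Q$.

Let $\alpha\in\Gamma_w$ be an exponent of $f$, and let $N$ be a simple module
with annihilator $Q$. Since $y^\alpha\notin M$, it acts nontrivially on $N$. Its
kernel and image are submodules, because $y^\alpha*A=A*y^\alpha$, and so it acts
bijectively. By \eqref{agree}, both $g=f$ and $g=y^\alpha$ satisfy
\[
y_j*g\equiv\sigma(\epsilon_j,\alpha)\,g*y_j\pmod{J_w}\qquad\text{for all }j.
\]
Hence the operator $(y^\alpha)^{-1}f$ on $N$ commutes with $A$. By (3.1) it is a
scalar $\nu$, so $f-\nu y^\alpha\in Q\subseteq M$. As $f\in M$ and
$y^\alpha\notin M$, we conclude that $\nu=0$ and $f\in Q$.
\end{proof}

\begin{result}{3.3 Proposition}
If $M\in\max_wR$, then $\phi(M)$ is primitive.
\end{result}

\begin{proof}
Write $M=M_\lambda$ and $\mu=u(\lambda)\ne0$. Define a linear form $\ell$ on $A$
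by
\[
\ell(y^\alpha)=
\begin{cases}\lambda^\alpha&\text{if }c(\alpha,\delta)=1,\\
0&\text{otherwise.}\end{cases}
\]
Since $c(\alpha+\delta,\delta)=c(\alpha,\delta)$, we have
$\ell(y^\alpha*u)=\mu\,\ell(y^\alpha)$. Since $c(-,\delta)$ is constant on cosets
of $S_w$, the value of $\ell$ on a homogeneous $f$ is $f(\lambda)$ or $0$. Thus
$\ell$ vanishes on the left ideal $M^\circ+A*(u-\mu)$, while $\ell(1)=1$. Choose
a maximal left ideal $L$ containing this left ideal. The annihilator $Q$ of $A/L$
is primitive and contains $M^\circ$. As $u$ has the nonzero eigenvalue $\mu$ on
$A/L$, no power of $u$ lies in $Q$. Hence no monomial $y^\alpha$ with
$\alpha\in\Gamma_w$ lies in $Q$.

Let $f\in Q\setminus J_w$ be homogeneous, let $\alpha\in\Gamma_w$ be an exponent
of $f$, and put $\nu=f(\lambda)/\lambda^\alpha$. Then
$f-\nu y^\alpha\in M^\circ\subseteq Q$. This forces $\nu=0$, that is, $f\in M$.
Therefore $Q^\circ\subseteq M$, and $Q=M^\circ$ by (2.1).
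\end{proof}

\section{The quotient maps}

Letting $w$ vary, we obtain a map $\phi$ on all of $\spec R$. We can now prove
the main theorem, in whose statement the identification $\Phi$ is displayed.

\begin{result}{4.1 Theorem}
{\rm(Goodearl--Letzter \cite[4.11]{GL})}
Let $k$ be algebraically closed, let $A=\Oq(k^n)$ and $R=\mathcal O(k^n)$, and
assume that $-1\notin\langle q_{ij}\rangle$ or $\chr k=2$. For any $c$ as in
{\rm(1.1)}, the rule $P\mapsto\Phi^{-1}(P:\Sp)$, for $P\in\spec_wR$, defines
$H$-equivariant topological quotient maps
\[
\spec R\longrightarrow\spec A\qquad\text{and}\qquad\max R\longrightarrow\prim A.
\]
The fibers of the second map over $\prim_wA$ are exactly the $\Sp$-orbits in
$\max_wR$.
\end{result}

\begin{proof}
Let $(X,Y)$ be either $(\spec R,\spec A)$ or $(\max R,\prim A)$. By (2.2), (2.3),
(3.2) and (3.3), $\phi$ maps $X$ onto $Y$. It is equivariant because $H$ is
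abelian and preserves each $\spec_wR$. By its definition, it is constant on the
$\Sp$-orbits in $\spec_wR$.

For a subspace $I\subseteq R$, let $V_X(I)$ and $V_Y(I)$ be the sets of members
of $X$ and of $Y$ containing $I$. These sets are closed, and (2.2a) says that
\begin{equation}\label{closed}
\phi^{-1}\bigl(V_Y(I)\bigr)=V_X(I)\qquad\text{for every ideal $I$ of $A$.}
\end{equation}
So $\phi$ is continuous. Conversely, suppose that $Z\subseteq Y$ has closed
preimage $U$. Then $U=V_X(I)$, where $I=\bigcap_{P\in U}P$. If
$P\in U\cap\spec_wR$, then $U$ contains the whole $\Sp$-orbit of $P$, whose
intersection is $\phi(P)$. Hence $I=\bigcap_{P\in U}\phi(P)$, which is an ideal
of $A$. By \eqref{closed} and surjectivity, $Z=V_Y(I)$ is closed.

Finally, suppose that $\phi(M_\lambda)=\phi(M_{\lambda'})\in\prim_wA$. Both
maximal ideals lie in $\max_wR$, by (2.2b). Define $h\in H$ by
$h(\epsilon_j)=\lambda_j/\lambda'_j$ for $j\notin w$ and $h(\epsilon_i)=1$ for
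$i\in w$, so that $h(M_\lambda)=M_{\lambda'}$. Write any $s\in S_w$ as
$\alpha-\beta$ with $\alpha,\beta\in\Gamma_w\cap\Gamma^+$. The homogeneous
binomial $\lambda^\beta y^\alpha-\lambda^\alpha y^\beta$ lies in
$M_\lambda^\circ=M_{\lambda'}^\circ$. Its vanishing at $\lambda'$ says that
$h(s)=1$. Thus $h\in\Sp$.
\end{proof}

\section{An example and an application}

We close by recovering a computation from \cite[Section 5]{GL} and the result on
twists from \cite[Section 6]{GL}.

\para{5.1}
By (2.2a), the ideal $\phi(M_\lambda)$ is spanned by $J_w$ and the binomials used
at the end of the preceding proof. For instance, take $n=3$ and
$c(\epsilon_i,\epsilon_j)=p$ for $i<j$, with $p$ not a root of unity, and let
$\lambda\in(\kx)^3$. Then $S_\varnothing=\mathbb Z(1,-1,1)$, and each binomial is
a homogeneous multiple of $\lambda_2y_1y_3-\lambda_1\lambda_3y_2$. By
\eqref{agree}, $\phi(M_\lambda)$ is the ideal of $A$ generated by
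$p^{-1}\lambda_2x_1x_3-\lambda_1\lambda_3x_2$.

\para{5.2}
Let $B$ be a commutative affine $k$-algebra graded by an abelian group $G$, and
let $d:G\times G\to\kx$ be a $2$-cocycle. The twist $B^d$ is the space $B$ with
the product $a*b=d(g,g')\,ab$ for $a\in B_g$ and $b\in B_{g'}$. The following
result is \cite[6.3]{GL} when $G$ is torsionfree; see also \cite[Section 4]{G}.

\begin{result}{Corollary}
If the values of $d$ generate a group with no element of order $2$, then there
are topological quotient maps $\spec B\to\spec B^d$ and $\max B\to\prim B^d$.
\end{result}

\begin{proof}
The commutator pairing $\tau(g,g')=d(g,g')/d(g',g)$ of the central extension
defined by $d$ is an alternating bicharacter. Construct a square root
$e=r\circ\tau$ as in (1.1). The cocycle $d/e$ is symmetric, so it defines an
abelian extension of $G$ by the divisible group $\kx$. This extension splits,
whence $B^d\cong B^e$.

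Choose homogeneous generators $b_1,\dots,b_n$ of $B$, and pull $\tau$ and $e$
back along the homomorphism $\Gamma\to G$ with $\epsilon_i\mapsto\deg b_i$. This
gives $\sigma$ and $c$ satisfying \eqref{c}. The surjection $R\to B$ with
$y_i\mapsto b_i$ is also an algebra map $A\to B^e$, so its kernel $K$ is an ideal
of both $R$ and $A$. By \eqref{closed}, $V_X(K)$ is the full preimage of the
closed set $V_Y(K)$. Hence $\phi$ restricts to a topological quotient map
$V_X(K)\to V_Y(K)$, and these are the required spectra of $B$ and $B^e$.
\end{proof}

\end{document}
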